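\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Pone}{\mathcal P_1}
\newcommand{\LL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TV}{\mathrm{TV}}

\title{Two-Type Flocking: Short Proofs of the Fluid Limit\\ and Traveling Wave Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

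\begin{document}
\maketitle

\begin{abstract}
Banerjee and Nguyen proved a fluid limit theorem and a traveling wave theorem for jumping particles on $\R$ that switch between two types according to the population ahead of them. We give short, self-contained proofs of both. For the fluid limit, test functions that ignore the type do not see the discontinuous interaction, and they already show that limit points have no atoms. One elementary inequality then gives both the limit equation and its uniqueness. The argument needs only a first moment of the jump law, requires no density, and allows ties. For the traveling wave, log-odds coordinates turn the problem into a flow along a straight strip. The wave is a limit of backward orbits, and each tail exponent is obtained from one scalar differential equation.
\end{abstract}

\section{Introduction}

Consider particles that jump along the real line, each carrying a type, $+$ or $-$, that sets its jump rate. A particle changes type at a rate determined by the fraction of the population that is ahead of it and has the other type. Banerjee and Nguyen \cite{BN26} introduced this model of flocking with competition and proved two main results. The empirical measure converges to the solution of a McKean--Vlasov equation (MVE) \cite[Theorem 3.6]{BN26}. For exponential jumps and one immobile type, this equation has a traveling wave with explicit speed, mass partition and tail exponents \cite[Theorem 3.9]{BN26}.

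The first result is delicate because the mass ahead of a point is a discontinuous function of the measure, and the second because the wave equations are non-linear and non-local. We reprove both at full strength, without using any result of \cite{BN26}.

\subsection{Related work}

The closest work is \cite{BN26}, which contains the only earlier proofs that we know. The model, the theorems and all explicit formulas are due to its authors. We keep their scheme of tightness, identification and uniqueness, which follows \cite{BRT14,BBI24}. Stolyar \cite{Sto22} applies the same scheme, with only a first moment on the jumps, to a single-type model with quantile-dependent rates.

Several of our ingredients have precedents. Jourdain and Reygner \cite{JR13} treat rank-based diffusions by showing first that limit points are atomless, and then that the non-linearity is continuous at such points. Degond, Pulvirenti and Rossi \cite{DPR22} exploit the fact that rank interactions are Lipschitz in total variation. Our uniqueness step is the standard estimate for such non-linear jump equations; compare \cite[Proposition 1]{Mon18}.

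The passage to distribution functions, which makes the switching term quadratic, appears for a two-velocity model in \cite{HFG14}. The planar wave system and the region between its nullclines are from \cite{BN26}, and exponential jumps were used to localize wave equations in \cite{BRT14}. Constructing entire orbits by compactness and testing against a positive left eigenvector are familiar devices for monotone systems \cite{DH91,Smi95}.

\subsection{McKean--Vlasov Limit}

The main step in \cite{BN26} is a non-concentration estimate for the particle system, uniform in space and time. It is proved with the renewal theorem, Stone's decomposition and Hoeffding's inequality. We need no such estimate, because a flip does not move a particle. The MVE therefore holds in the limit for functions of position alone, with no discontinuity to handle, and this part of the equation already rules out atoms.

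After that, the single inequality \eqref{eq:key} replaces both the optimal coupling argument and the Kolmogorov--Smirnov stability estimate of \cite{BN26}. Tightness comes from one dominating process.

\subsection{Traveling Waves and Long-Time Behavior}

The speed and mass partition are the MVE tested against the position and the type. For existence, we observe that the nullclines of the wave system are curves on which the \emph{odds ratio} of the two profiles is constant. In log-odds coordinates they bound a straight strip, which backward orbits cannot leave and along which all orbits move at a speed bounded away from zero. This removes the classification of equilibria, the eigenvector slope estimates, the stable manifold and Hartman--Grobman theorems, and the theorem on directions of approach to a node, all of which are used in \cite{BN26}.

\section{Problem Setup}

Let $\X=\R\times\{+,-\}$, with metric $d((x,\sigma),(y,\tau))=|x-y|+\ind_{\{\sigma\ne\tau\}}$, and let $\mathcal H$ be the class of $1$-Lipschitz functions on $\X$. Let $\Pone$ be the space of probability measures on $\X$ with finite first moment, which is complete and separable under the Wasserstein distance $\mathcal W_1$. For $\nu\in\Pone$, write $\nu^\pm(A)=\nu(A\times\{\pm\})$ and $\nu^\circ=\nu^++\nu^-$.

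Fix $v_\pm\ge0$, $\alpha^\pm>0$, a $1$-Lipschitz function $\varphi:[0,1]\to[0,\alpha^+]$, and a real random variable $Z$. The system consists of $n$ particles $X_i^n(t)=(x_i^n(t),\sigma_i^n(t))\in\X$. While particle $i$ has type $\pm$, it does two things:
\begin{itemize}
\item at rate $v_\pm$, it jumps by an independent copy of $Z$;
\item at rate $\alpha^\pm\mp\varphi(k_i/n)$, it flips its type. Here $k_i$ counts the particles $j$ of type $\mp$ for which either $x_j^n>x_i^n$, or $x_j^n=x_i^n$ and $j>i$.
\end{itemize}
The total event rate of one particle is at most $\Lambda:=v_++v_-+\alpha^++\alpha^-$. The empirical measure $\mu_n(t)=\frac1n\sum_i\delta_{X_i^n(t)}$ has paths in $\mathcal D=\mathcal D([0,\infty),\Pone)$.

For $f$ bounded and Borel, or $f\in\mathcal H$, define
\begin{align*}
\alpha^\pm(x,\nu)&=\alpha^\pm\mp\varphi\big(\nu^\mp((x,\infty))\big),\\
\LL f(x,\pm,\nu)&=v_\pm\E\big[f(x+Z,\pm)-f(x,\pm)\big]+\alpha^\pm(x,\nu)\big(f(x,\mp)-f(x,\pm)\big),\\
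B_f(\nu)&=\ip{\LL f(\cdot,\nu)}{\nu},\\
A_{t,f}(\mu)&=\ip f{\mu(t)}-\ip f{\mu(0)}-\int_0^tB_f(\mu(s))\dd s .
\end{align*}
A \emph{solution of the MVE} is a continuous path $\mu:[0,\infty)\to\Pone$ such that
\begin{equation}\label{eq:MVE}
A_{t,f}(\mu)=0\qquad\text{for all }t\ge0\text{ and }f\in\mathcal H.
\end{equation}
Finally, let $Q_\eta(\nu)=\sup_x\nu^\circ((x-\eta,x+\eta))$. Let $\mathcal T$ be the set of continuous paths $\mu$ such that $\sup_{t\le T}Q_\eta(\mu(t))\to0$ as $\eta\downarrow0$, for every $T$.

\section{Main Results}

\subsection{The McKean--Vlasov Fluid Limit}

The first of the following assumptions is in force throughout.

\begin{assumption}\label{as:jump}
$\E|Z|<\infty$.
\end{assumption}

\begin{assumption}\label{as:ui}
For every $\varepsilon>0$,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\Prob\Big(\frac1n\sum_{i=1}^n|x_i^n(0)|\ind_{\{|x_i^n(0)|\ge L\}}\ge\varepsilon\Big)=0 .
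\]
\end{assumption}

\begin{assumption}\label{as:atom}
For every $\varepsilon>0$, $\ \lim_{\eta\downarrow0}\limsup_{n\to\infty}\Prob\big(Q_\eta(\mu_n(0))>\varepsilon\big)=0$.
\end{assumption}

\begin{theorem}\label{thm:fluid}
Let Assumptions \ref{as:jump} and \ref{as:ui} hold.
\begin{enumerate}[label=(\alph*)]
\item The sequence $(\mu_n)$ is $\mathcal C$-tight in $\mathcal D$: it is tight, and its limit points are almost surely continuous.
\item If Assumption \ref{as:atom} also holds, then every subsequential weak limit almost surely lies in $\mathcal T$ and solves \eqref{eq:MVE}.
\item If moreover $\mu_n(0)\to\nu$ in probability in $\Pone$, with $\nu$ deterministic, then \eqref{eq:MVE} has exactly one solution $\mu$ with $\mu(0)=\nu$. It lies in $\mathcal T$, and $\mu_n\to\mu$ in probability in $\mathcal D$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 3.6]{BN26}. That theorem also assumes $\E Z=1$ and $\E Z^2<\infty$. In (b) and (c) it further assumes that $Z$ has a bounded density on $[0,\infty)$ and that there are no initial ties, and it asserts uniqueness within $\mathcal T$.

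\begin{corollary}[Propagation of Chaos]\label{cor:poc}
Let the $X_i^n(0)$ be i.i.d.\ with law $\Gamma\in\Pone$, where $\Gamma^\circ$ has no atoms. Then the conclusion of Theorem \ref{thm:fluid}(c) holds with $\nu=\Gamma$. For all $k$ and $t$, the law of $(X_1^n(t),\dots,X_k^n(t))$ converges weakly to $\mu(t)^{\otimes k}$.
\end{corollary}

\subsection{Traveling Wave Solutions of the MVE}

Here and in Section \ref{sec:wave}, $\varphi$ is the identity, so that $\alpha^+\ge1$.

\begin{definition}
Let $\gamma>0$, and let $\rho^\pm\ge0$ satisfy $\rho^++\rho^-=1$. A pair $H=(H_+,H_-)$ of $C^2$ probability distribution functions is a \emph{traveling wave} with speed $\gamma$ and mass partition $(\rho^+,\rho^-)$ if the path given by
\begin{equation}\label{eq:ansatz}
\mu^\pm\big(t,(-\infty,x]\big)=F_\pm(x-\gamma t),\qquad F_\pm:=\rho^\pm H_\pm,
\end{equation}
solves \eqref{eq:MVE}.
\end{definition}

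\begin{theorem}\label{thm:wave}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\E Z=1$, then every traveling wave has
\[
\rho^+=1-\rho^-=\frac{1-\alpha^+-\alpha^-+\sqrt{(1-\alpha^+-\alpha^-)^2+4\alpha^-}}2,
\qquad \gamma=v_+\rho^++v_-\rho^- .
\]
In particular, $\rho^+=\rho^-$ exactly when $\alpha^+-\alpha^-=\frac12$.
\item If $Z\sim\operatorname{Exp}(1)$ and $v_+>v_-=0$, then there is a traveling wave. It satisfies $H_+>H_-$ on $\R$, and
\[
\lim_{z\to-\infty}\frac{\log H_\pm(z)}z=\lambda_L>0,\qquad
\lim_{z\to\infty}\frac{-\log(1-H_\pm(z))}z=\lambda_R>0,
\]
where
\begin{align*}
2\gamma\lambda_L&=v_+-\gamma+\alpha^++\alpha^-+\rho^+-\rho^-\\
&\qquad-\sqrt{(v_+-\gamma+\alpha^+-\alpha^--1)^2+4(\alpha^+-\rho^-)(\rho^++\alpha^-+\gamma)},\\
2\gamma\lambda_R&=-(v_+-\gamma+\alpha^++\alpha^-)+\sqrt{(v_+-\gamma+\alpha^+-\alpha^-)^2+4\alpha^+(\alpha^-+\gamma)} .
\end{align*}
Both quantities under the square roots are positive.
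\end{enumerate}
\end{theorem}

This contains \cite[Theorem 3.9]{BN26}, where part (a) is stated for exponential jumps only.

\section{Fluid Limit}

\subsection{Tightness}

We use the standard criterion of \cite[Chapter 3, Corollary 7.4 and Theorem 10.2]{EK86}. A sequence $(Y_n)$ of c\`adl\`ag processes in a complete separable metric space is $\mathcal C$-tight if, for all $T\ge0$ and $\varepsilon>0$:
\begin{enumerate}[label=(\roman*)]
\item some compact set $K$ satisfies $\limsup_n\Prob(\operatorname{dist}(Y_n(T),K)\ge\varepsilon)\le\varepsilon$;
\item some $\delta>0$ satisfies $\limsup_n\Prob\big(\sup_{s,t\le T,\,|t-s|\le\delta}\operatorname{dist}(Y_n(s),Y_n(t))\ge\varepsilon\big)\le\varepsilon$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:fluid}(a)]
Construct the system by thinning. Each particle has a Poisson clock of rate $\Lambda$, and each ring is marked with a copy of $Z$ and a uniform variable. The uniform variable decides whether the particle jumps by that copy of $Z$, flips, or does nothing. All clocks and marks are independent of each other and of the initial state.

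Let $C_i(t)$ be the sum of $1+|Z|$ over the rings of clock $i$ up to time $t$, and let $\bar C_n=\frac1n\sum_iC_i$. The $C_i$ are i.i.d., and $d(X_i^n(s),X_i^n(t))\le C_i(t)-C_i(s)$ for $s\le t$. Hence
\[
\mathcal W_1(\mu_n(s),\mu_n(t))\le\bar C_n(t)-\bar C_n(s).
\]
By the law of large numbers, $\bar C_n(t)\to\Lambda(1+\E|Z|)t$ in probability. Since $\bar C_n$ is non-decreasing, the convergence is uniform on $[0,T]$. This gives (ii).

The set $K_L$ of probability measures on $[-2L,2L]\times\{+,-\}$ is compact in $\Pone$. Moving each particle to the nearest point of $[-2L,2L]$ shows that
\[
\operatorname{dist}(\mu_n(T),K_L)\le\frac1n\sum_i\big(|x_i^n(0)|-L\big)_++\frac1n\sum_i\big(C_i(T)-L\big)_+ .
\]
Assumption \ref{as:ui} controls the first average. The second has mean $\E(C_1(T)-L)_+$, which tends to $0$ as $L\to\infty$. This gives (i).
\end{proof}

\subsection{Martingale and MVE}

Since the rates are bounded, for every path $\mu$ and time $t$ there is a finite signed measure $m_t$ on $\X$ such that $A_{t,f}(\mu)=\ip f{m_t}$ for all bounded Borel $f$.

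\begin{lemma}\label{lem:test}
A continuous path $\mu$ solves \eqref{eq:MVE} if and only if $m_t=0$ for all $t$.
\end{lemma}

\begin{proof}
Bounded Lipschitz functions are multiples of elements of $\mathcal H$, and they determine finite signed measures. Conversely, the truncations $f_k=(-k)\vee f\wedge k$ of $f\in\mathcal H$ satisfy $|f_k|\le|f|$ and $|\LL f_k|\le\Lambda(1+\E|Z|)$. So $A_{t,f_k}(\mu)\to A_{t,f}(\mu)$ by dominated convergence.
\end{proof}

For $\nu,\nu'\in\Pone$ and bounded $f$, put
\begin{gather*}
\Delta(\nu,\nu')=\max_{\sigma=\pm}\sup_x\big|\nu^\sigma((x,\infty))-\nu'^{\,\sigma}((x,\infty))\big|,\\
\kappa(\nu)=\sup_x\nu^\circ(\{x\}),\qquad \omega_f=\sup_x|f(x,+)-f(x,-)|.
\end{gather*}

\begin{lemma}\label{lem:est}
If $f$ is Borel and $\|f\|_\infty\le1$, then $\|\LL f(\cdot,\nu)\|_\infty\le2\Lambda$, and
\begin{align}
|B_f(\nu')-B_f(\nu)|&\le2\Delta(\nu,\nu')+|\ip{\LL f(\cdot,\nu)}{\nu'-\nu}|,\label{eq:key}\\
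\E|A_{t,f}(\mu_n)|&\le2\sqrt{\Lambda t/n}+\omega_f\int_0^t\E\,\kappa(\mu_n(s))\dd s.\label{eq:mart}
\end{align}
\end{lemma}

\begin{proof}
The first bound is immediate. As $\varphi$ is $1$-Lipschitz, $\|\LL f(\cdot,\nu')-\LL f(\cdot,\nu)\|_\infty\le2\Delta(\nu,\nu')$, and integrating against $\nu'$ gives \eqref{eq:key}.

The process $\ip f{\mu_n(t)}$ has jumps of size at most $2/n$, occurring at rate at most $n\Lambda$. Its Dynkin martingale therefore has second moment at most $4\Lambda t/n$. This martingale differs from $A_{t,f}(\mu_n)$ only through the tie-breaking rule, which changes each flip rate at time $s$ by at most $\kappa(\mu_n(s))$. This proves \eqref{eq:mart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluid}(b)]
Pass to a subsequence converging weakly to $\mu$. By Skorokhod's representation theorem we may assume that it converges almost surely. Inequality \eqref{eq:mart} remains valid, as it involves only the law of $\mu_n$. Since $\mu$ is continuous, almost surely $\mu_n(s)\to\mu(s)$ for every $s$.

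Call a continuous $f$ with $\|f\|_\infty\le1$ \emph{good} if, almost surely, for every $s$,
\[
B_f(\mu_n(s))\to B_f(\mu(s))\qquad\text{and}\qquad\omega_f\,\kappa(\mu_n(s))\to0 .
\]
For good $f$, bounded convergence in \eqref{eq:mart} gives $\E|A_{t,f}(\mu)|=0$. By continuity in $t$, almost surely $A_{t,f}(\mu)=0$ for all $t$.

\emph{Step 1: functions of position.} Suppose that $f$ does not depend on the type. Then $\omega_f=0$, and $\LL f(x,\pm,\nu)=v_\pm\E[f(x+Z)-f(x)]$ is bounded, continuous and independent of $\nu$. So $f$ is good. Applying this to the countably many functions $\cos(qx)$ and $\sin(qx)$, $q\in\mathbb Q$, we find that almost surely the spatial marginal of $m_t$ vanishes for all $t$.

We may therefore take $f(x,\sigma)=\ind_I(x)$, where $I$ is any open interval of length $2\eta$. Dropping the negative term in $\LL f$ gives
\[
\mu^\circ(t,I)\le\mu^\circ(0,I)+\Lambda\int_0^t\!\int_\R\mu^\circ(s,I-z)\,\Prob(Z\in\mathrm dz)\dd s
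\le Q_\eta(\mu(0))+\Lambda\int_0^tQ_\eta(\mu(s))\dd s .
\]
Take the supremum over $I$. Gr\"onwall's inequality yields
\[
Q_\eta(\mu(t))\le e^{\Lambda t}Q_\eta(\mu(0)).
\]
The map $Q_\eta$ is lower semicontinuous, being a supremum of masses of open sets. Hence $\Prob(Q_\eta(\mu(0))>\varepsilon)\le\limsup_n\Prob(Q_\eta(\mu_n(0))>\varepsilon)$. By Assumption \ref{as:atom} and monotonicity in $\eta$, almost surely $Q_\eta(\mu(0))\downarrow0$. Thus $\mu\in\mathcal T$ almost surely.

\emph{Step 2: general functions.} By Step 1, almost surely none of the measures $\mu^\circ(s)$ has an atom. For each $s$, the monotone functions $x\mapsto\mu_n^\pm(s,(x,\infty))$ then converge at every point of $[-\infty,\infty]$ to continuous limits. Such convergence is uniform (P\'olya's theorem), so
\[
\kappa(\mu_n(s))\le4\Delta(\mu(s),\mu_n(s))\to0 .
\]
Moreover, $\LL f(\cdot,\mu(s))$ is bounded and continuous whenever $f$ is. By \eqref{eq:key}, every continuous $f$ with $\|f\|_\infty\le1$ is now good. The functions $\cos(qx)\ind_{\{\sigma=\pm\}}$ and $\sin(qx)\ind_{\{\sigma=\pm\}}$, $q\in\mathbb Q$, show that almost surely $m_t=0$ for all $t$. Lemma \ref{lem:test} completes the proof.
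\end{proof}

\subsection{Uniqueness of Solution to the MVE}

\begin{proof}[Proof of Theorem \ref{thm:fluid}(c)]
Let $\|m\|_\TV=\sup_{\|f\|_\infty\le1}|\ip fm|$, so that $\Delta(\nu,\nu')\le\|\nu-\nu'\|_\TV$. For two solutions $\mu^1,\mu^2$, the function $D(t)=\|\mu^1(t)-\mu^2(t)\|_\TV$ is bounded and lower semicontinuous. Lemma \ref{lem:test} and \eqref{eq:key} give
\[
D(t)\le D(0)+2(1+\Lambda)\int_0^tD(s)\dd s .
\]
By Gr\"onwall's inequality, there is at most one solution starting from $\nu$. By (a) and (b), limit points of $(\mu_n)$ exist, and each is almost surely such a solution and lies in $\mathcal T$. So $\mu_n$ converges weakly to a deterministic path, and hence converges in probability.
\end{proof}

\subsection{Propagation of Chaos}

\begin{proof}[Proof of Corollary \ref{cor:poc}]
Markov's inequality gives Assumption \ref{as:ui}. The Glivenko--Cantelli theorem and the uniform continuity of the distribution function of $\Gamma^\circ$ give Assumption \ref{as:atom}. The law of large numbers gives $\mu_n(0)\to\Gamma$ in $\Pone$. So Theorem \ref{thm:fluid}(c) applies.

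A tie between particles $i$ and $j$ would force $x_i^n(0)-x_j^n(0)$ to equal one of countably many finite signed sums of jump marks. This difference has no atoms and is independent of the marks, so almost surely ties never occur. The particles are therefore exchangeable. As in \cite[Proposition 2.2]{Szn91}, for bounded continuous $g$,
\[
\E\,g(X_1^n(t),\dots,X_k^n(t))=\E\ip g{\mu_n(t)^{\otimes k}}+O(1/n)\longrightarrow\ip g{\mu(t)^{\otimes k}}.\qedhere
\]
\end{proof}

\section{Long-Time Behavior: Traveling Wave Solution}\label{sec:wave}

\subsection{The Wave Equation for Distribution Functions}

\begin{lemma}\label{lem:waveeq}
Let $H_\pm$ be $C^2$ distribution functions with finite first moments. The path \eqref{eq:ansatz} solves the MVE if and only if
\begin{equation}\label{eq:wave}
\gamma F_\pm'=v_\pm\big(F_\pm-\E F_\pm(\cdot-Z)\big)\mp R,\qquad
R:=(\alpha^-+\rho^+)F_--(\alpha^+-\rho^-)F_+-F_+F_- .
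\end{equation}
\end{lemma}

\begin{proof}
By the product rule, the net rate of flips from $-$ to $+$ to the left of $z$ is
\[
\int_{-\infty}^z(\alpha^-+\rho^+-F_+)\dd F_--\int_{-\infty}^z(\alpha^+-\rho^-+F_-)\dd F_+=R(z).
\]
So if $f$ is the indicator of $(-\infty,x]\times\{\pm\}$, then
\[
A_{t,f}(\mu)=\int_0^t\Big[-\gamma F_\pm'+v_\pm\big(F_\pm-\E F_\pm(\cdot-Z)\big)\mp R\Big](x-\gamma s)\dd s .
\]
The integrand is continuous, and these indicators determine $m_t$. Apply Lemma \ref{lem:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}(a)]
Testing the MVE with $f(x,\sigma)=x$ gives $\gamma=v_+\rho^++v_-\rho^-$. Testing it with $f=\ind_{\{\sigma=+\}}$ gives $R(\infty)=0$, that is,
\begin{equation}\label{eq:balance}
\alpha^+\rho^+=(\alpha^-+\rho^+)\rho^- .
\end{equation}
Thus $\rho^+$ is a root of $p^2+(\alpha^++\alpha^--1)p-\alpha^-$. This polynomial equals $-\alpha^-$ at $0$ and $\alpha^+$ at $1$. It therefore has one negative root and one root in $(0,1)$, and the latter is the stated value. It vanishes at $\frac12$ exactly when $\alpha^+-\alpha^-=\frac12$.
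\end{proof}

\subsection{A Planar System for Exponential Jumps and \texorpdfstring{$v_-=0$}{v- = 0}}

From now on, $Z\sim\operatorname{Exp}(1)$ and $v_+>v_-=0$. Let $\rho^\pm\in(0,1)$ and $\gamma=v_+\rho^+$ be as in part (a), and set
\[
r=\frac{\rho^-}{\rho^+},\qquad a=\frac{\alpha^-}\gamma,\qquad b=\frac{\alpha^-+\rho^+}\gamma .
\]
Then $0<a<b$. By \eqref{eq:balance} and the value of $\gamma$,
\begin{equation}\label{eq:dict}
\gamma r=v_+-\gamma,\qquad \gamma ra=\alpha^+-\rho^-,\qquad \gamma rb=\alpha^+ .
\end{equation}

\begin{lemma}\label{lem:ode}
For $C^2$ distribution functions $(u,w)=(H_+,H_-)$, the equations \eqref{eq:wave} are equivalent to
\begin{equation}\label{eq:ode}
\begin{aligned}
u'&=r\big[(a+1)\,u(1-w)-(b+1)\,w(1-u)\big],\\
w'&=b\,w(1-u)-a\,u(1-w).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dict}, $R=\gamma\rho^-[b\,w(1-u)-a\,u(1-w)]$. So the equation for $F_-$ is the second line of \eqref{eq:ode}.

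Let $W=\rho^+u+\rho^-w$ and $G(z)=\E u(z-Z)=\int_{-\infty}^ze^{y-z}u(y)\dd y$. The function $G$ is the only bounded solution of $G'=u-G$. The sum of the two equations \eqref{eq:wave} reads $W'=u-G=G'$. Since $W$ and $G$ vanish at $-\infty$, this is equivalent to $W=G$, and hence to $W'=u-W$. The last equation says that $u'=r(u-w-w')$. Given the second line of \eqref{eq:ode}, this is the first line, because $u-w=u(1-w)-w(1-u)$.
\end{proof}

\subsection{A Monotone Heteroclinic Orbit}

\begin{proposition}\label{prop:orbit}
The system \eqref{eq:ode} has a coordinate-wise non-decreasing solution $(u,w):\R\to(0,1)^2$ such that
\begin{equation}\label{eq:ratios}
\frac ab\le\frac wu<1\qquad\text{and}\qquad\frac ab\le\frac{1-u}{1-w}<1 .
\end{equation}
For some $c>0$, it satisfies $u,w=O(e^{cz})$ as $z\to-\infty$ and $1-u,\,1-w=O(e^{-cz})$ as $z\to\infty$.
\end{proposition}

\begin{proof}
On $(0,1)^2$, introduce the log-odds and the odds ratio
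\[
\xi=\log\frac u{1-u},\qquad\zeta=\log\frac w{1-w},\qquad\theta=e^{\xi-\zeta}=\frac{u(1-w)}{w(1-u)} .
\]
Put $\theta_1=(b+1)/(a+1)$ and $\theta_2=b/a$, so that $1<\theta_1<\theta_2$. Then \eqref{eq:ode} becomes the following smooth system in the $(\xi,\zeta)$-plane:
\begin{equation}\label{eq:logit}
\xi'=r(a+1)\,\frac wu\,(\theta-\theta_1),\qquad\zeta'=a\,\frac{1-u}{1-w}\,(\theta_2-\theta).
\end{equation}
Consider the strip $S=\{\log\theta_1\le\xi-\zeta\le\log\theta_2\}$. There $w<u$, so both ratios in \eqref{eq:ratios} are less than $1$. Their product is $1/\theta\ge a/b$, so \eqref{eq:ratios} holds on $S$. Consequently there are constants $0<c<C$ such that
\begin{equation}\label{eq:speed}
\xi'\ge0,\qquad\zeta'\ge0,\qquad2c\le\xi'+\zeta'\le C\qquad\text{on }S .
\end{equation}
On the edge $\theta=\theta_1$ we have $\xi'=0<\zeta'$, and on the edge $\theta=\theta_2$ we have $\zeta'=0<\xi'$. So the vector field points strictly out of $S$ on both edges. A solution started in $S$ therefore stays in $S$ when run backward, and by \eqref{eq:speed} it exists for all earlier times.

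For each integer $k\ge1$, run a solution backward from a point of $S$ with $\xi+\zeta=k$. By \eqref{eq:speed}, it reaches the compact segment $S\cap\{\xi+\zeta=0\}$ after a time of at least $k/C$. Shift its time parameter so that this happens at $z=0$. The resulting solutions lie in $S$ on $(-\infty,k/C]$ and are uniformly Lipschitz there. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution that lies in $S$ for all $z\in\R$.

By \eqref{eq:speed}, this solution is non-decreasing, with $\xi+\zeta\le2cz$ for $z\le0$ and $\xi+\zeta\ge2cz$ for $z\ge0$. Since $\xi-\zeta$ is bounded, the exponential bounds follow.
\end{proof}

\subsection{Tail Exponents}

\begin{proof}[Proof of Theorem \ref{thm:wave}(b)]
Let $(H_+,H_-)=(u,w)$ be given by Proposition \ref{prop:orbit}. These are smooth distribution functions with finite first moments, and $H_+>H_-$. By Lemmas \ref{lem:waveeq} and \ref{lem:ode}, they form a traveling wave.

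For $Y=(u,w)^{\mathsf T}$, the system \eqref{eq:ode} has the form
\[
Y'=MY+O(|Y|^2),\qquad M=\begin{pmatrix}r(a+1)&-r(b+1)\\-a&b\end{pmatrix}.
\]
The smaller eigenvalue of $M$ is
\[
\lambda(a,b)=\tfrac12\Big[r(a+1)+b-\sqrt{\big(r(a+1)-b\big)^2+4ra(b+1)}\Big].
\]
As $ra(b+1)>0$, the quantity under the root is positive and $\lambda(a,b)<r(a+1)$. So the corresponding left eigenvector $\ell=\big(a,\ r(a+1)-\lambda(a,b)\big)$ has positive entries. By \eqref{eq:ratios}, both $u$ and $w$ are within constant factors of $N=\ell Y$, and
\[
(\log N)'=\lambda(a,b)+O(N)\longrightarrow\lambda(a,b)\qquad\text{as }z\to-\infty .
\]
Therefore $z^{-1}\log H_\pm(z)\to\lambda(a,b)$ as $z\to-\infty$.

The pair $(1-u,1-w)$ solves \eqref{eq:ode} with $a$ and $b$ interchanged. The same argument gives $z^{-1}\log(1-H_\pm(z))\to\lambda(b,a)$ as $z\to\infty$. The exponential bounds in Proposition \ref{prop:orbit} force $\lambda(a,b)\ge c$ and $\lambda(b,a)\le-c$.

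Finally, \eqref{eq:dict} gives
\begin{align*}
\gamma r(a+1)&=v_+-\gamma+\alpha^+-\rho^-,&\gamma^2ra(b+1)&=(\alpha^+-\rho^-)(\rho^++\alpha^-+\gamma),\\
\gamma r(b+1)&=v_+-\gamma+\alpha^+,&\gamma^2rb(a+1)&=\alpha^+(\alpha^-+\gamma).
\end{align*}
Together with $\gamma a=\alpha^-$ and $\gamma b=\alpha^-+\rho^+$, these identities show that $\lambda(a,b)=\lambda_L$ and $\lambda(b,a)=-\lambda_R$.
\end{proof}

\begin{remark}
The ordering and the tail exponents in part (b) hold for \emph{every} traveling wave. Indeed, any wave solves \eqref{eq:ode}. If $u$ or $w$ took the value $0$ or $1$, its derivative would vanish there, and \eqref{eq:ode} would place $(u,w)$ at one of the equilibria $(0,0)$ and $(1,1)$. This is impossible for a non-constant solution. So \eqref{eq:logit} applies, and monotonicity says exactly that the orbit lies in $S$. The ordering and the tail estimates used nothing more.
\end{remark}

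\end{document}
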